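\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Resonance structure and phase rigidity in open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase rigidity measures how far the eigenfunctions of an open quantum system are from being orthogonal. With one decay channel, it is fixed by the energies and widths of the states. With $M\ge2$ channels, it is not. We determine how large it can be, for any number of states and channels. For arbitrary energies and widths, the largest geometric mean of the phase rigidities is given by an explicit sum, up to a factor which is $1$ for one channel, $2$ for two channels and always smaller than $e$. For eigenvalues confined to a disc, the maximum is found exactly. For a long sequence of resonances with mean spacing $\Delta$ and widths at least $\Gamma$, it is $x/\sinh x$ with $x=\pi\Gamma/(M\Delta)$. This is the value of a Fabry-Perot resonator, and no mixing of the states can improve on it. At high level density, phase rigidities near one therefore require width bifurcation. In the two-channel case with a periodic spectrum and without direct transmission, a sharp anticorrelation between phase rigidity and mean transmission follows when the widths are equal. Width bifurcation can remove it. All results are analytical.
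\end{abstract}

\maketitle

\section{Introduction}
\label{intr}

The quantum-limited linewidth of a laser with large output coupling exceeds the Schawlow-Townes value \cite{petermann,hamel}. The excess, called the Petermann factor, arises from the nonorthogonality of the modes. It limits also the sensitivity of a laser gyroscope near an exceptional point (EP) \cite{wang}. In the theory of open quantum systems, the same quantity appears as the inverse square of the {\it phase rigidity} of an eigenfunction.

Eleuch and Rotter \cite{er} studied its relation to the resonance structure numerically, for two and three states. They found that the phase rigidity returns to one at maximum width bifurcation, and that the one-channel cross section hardly depends on the {\it external mixing} (EM) of the states via the continuum. For two channels, they pointed to an anticorrelation between phase rigidity and transmission. The evidence for it is numerical \cite{brs,er2}.

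The known general inequalities limit the nonorthogonality {\it from above}. The Lee-Wolfenstein inequality does so for a pair of states \cite{lw}. Wiersig showed that it is an equality for one channel, and estimated its dependence on the number of channels statistically \cite{w19}. He obtained also upper bounds on the Petermann factor near an EP \cite{w23} and, recently, the sharp upper bound on the response at an EP of full order \cite{w26}. Here, too, one channel is the extreme case. Further results concern random-matrix ensembles \cite{sfpb,fm,fs} or particular resonators \cite{hamel,schomerus}.

This leaves the opposite side open. How much nonorthogonality is {\it unavoidable} when the resonances and the number of channels are given? Can a suitable mixing keep overlapping states nearly orthogonal? Under which conditions does a large transmission force the phase rigidity down? The aim of the present paper is to answer these questions for individual systems of any size. To our knowledge, the bounds (\ref{main}), (\ref{disc1}), (\ref{window}) and (\ref{anti}) have not been given before.

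In Sect. \ref{eig} we reduce the problem to a determinant, and in Sect. \ref{one} we recall the one-channel case. Arbitrary eigenvalues and $M$ channels are considered in Sect. \ref{many}. Sharp bounds for overlapping resonances are derived in Sect. \ref{sharp} and applied to the transmission in Sect. \ref{two}. The results are discussed in Sect. \ref{disc}, and conclusions are drawn in Sect. \ref{concl}.

\section{Eigenvalues and eigenfunctions of a non-Hermitian Hamiltonian with $M$ channels}
\label{eig}

We consider the Hamiltonian and the unitary S-matrix \cite{sz}
\begin{equation}
\label{ham}
\cH=H_B-\frac i2WW^\dagger ,\qquad
S(E)=1-iW^\dagger(E-\cH)^{-1}W .
\end{equation}
Here $H_B$ is a Hermitian matrix of any finite dimension, and $W$ is an energy-independent matrix with $M$ columns. The off-diagonal elements of the second term of $\cH$ cause EM. Its real part may be included in $H_B$. The system is time-reversal invariant when $H_B$ and $W$ are real, but we do not require this.

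\subsection{Eigenvalues of $\cH$}

The eigenvalues $\cE_j=E_j-\frac i2\Gamma_j$ are taken to be simple, with $\Gamma_j>0$. An EP is treated as a limit. We select any $N$ eigenvalues and number them $j=1,\dots,N$. The system may have others. Two states are compared by means of
\begin{equation}
\delta_{jk}=\left|\frac{\cE_j-\cE_k}{\cE_j-\cE_k^*}\right|<1 .
\end{equation}
This is the pseudo-hyperbolic metric of the lower half plane. It is near one when the states are well separated in energy or have very different widths.

The functions $\sqrt{\Gamma_j}\,e^{-i\cE_jt}$ on $t>0$ have the positive definite Gram matrix $C$, whose principal minors are Cauchy determinants:
\begin{equation}
\label{cauchy}
C_{jk}=\frac{\sqrt{\Gamma_j\Gamma_k}}{i(\cE_k-\cE_j^*)},\qquad
\det C_I=\prod_{j<k;\ j,k\in I}\delta_{jk}^2 .
\end{equation}

\subsection{Eigenfunctions of $\cH$}

\begin{description}
\item[{\it Phase rigidity:}]
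Let $\Phi_j$ and $\Psi_j$ be right and left eigenfunctions of norm one. With a suitable choice of phases,
\begin{equation}
\langle\Psi_j|\Phi_k\rangle=0\quad(j\ne k),\qquad
r_j=\langle\Psi_j|\Phi_j\rangle\in(0,1] .
\end{equation}
For symmetric $\cH$ it is $\Psi_j\propto\Phi_j^*$, and $r_j$ is the phase rigidity of \cite{er}. The Petermann factor is $r_j^{-2}$. We are interested in
\begin{equation}
R=\prod_{j=1}^Nr_j ,\qquad \bar r=R^{1/N}.
\end{equation}
A product is the natural object, since a single $r_j$ equals one when the state $j$ has a channel to itself.

\item[{\it Overlaps:}]
From $i(\cH-\cH^\dagger)=WW^\dagger$ follows the Bell-Steinberger relation \cite{bs}
\begin{equation}
i(\cE_k-\cE_j^*)\langle\Phi_j|\Phi_k\rangle=(W^\dagger\Phi_j)^\dagger\,W^\dagger\Phi_k .
\end{equation}
Hence $W^\dagger\Phi_j=\sqrt{\Gamma_j}\,u_j$ with a unit vector $u_j\in\mathbb C^M$, and the Gram matrix of the $\Phi_j$ is
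\begin{equation}
\label{gram}
G[u]_{jk}=C_{jk}\,u_j^\dagger u_k .
\end{equation}
In the same way $W^\dagger\Psi_j=\sqrt{\Gamma_j}\,v_j$. The Gram matrix of the $\Psi_j$ has the elements $C_{kj}v_j^\dagger v_k$, so it is the complex conjugate of $G[v^*]$.

\item[{\it Residues:}]
The phase rigidity can be read off from the S-matrix,
\begin{equation}
\label{res}
\operatorname*{Res}_{E=\cE_j}S=-i\,\frac{\Gamma_j}{r_j}\,u_jv_j^\dagger .
\end{equation}

\item[{\it Product of the phase rigidities:}]
The $N\times N$ matrix $\langle\Psi_j|\Phi_k\rangle$ has the determinant $R$. The Cauchy-Schwarz inequality for the two antisymmetrized $N$-fold products gives
\begin{equation}
\label{basic}
R^2\le\det G[u]\;\det G[v^*] .
\end{equation}
\end{description}
Any upper bound on $\det G[u]$ that holds for all unit vectors $u_j$ is therefore a bound on $R$, whatever the other states of the system are.

\section{S-matrix: phase rigidity in the one-channel case}
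\label{one}

The facts in this section are standard, compare \cite{sz,sfpb,fm}. We derive them because they supply the optimal systems used later. The products run here over all eigenvalues.

For any $M$, Eq. (\ref{ham}) gives
\begin{equation}
\det S(E)=\frac{\det(E-\cH^\dagger)}{\det(E-\cH)}=\prod_k\frac{E-\cE_k^*}{E-\cE_k} .
\end{equation}
The matrix $S/\det S$ is analytic in the lower half plane, unitary on the real axis and $1$ at infinity. Its norm is thus at most one in that half plane. Evaluating it at $\cE_j$ with (\ref{res}), we obtain
\begin{equation}
\label{lower}
r_j\ \ge\ \prod_{k\ne j}\delta_{jk} .
\end{equation}
For $M=1$ it is $S=\det S$, and (\ref{lower}) is an equality. Both the cross section and the phase rigidities are then functions of the eigenvalues alone. EM has no influence on either of them beyond shifting the eigenvalues.

Every set of $N$ eigenvalues occurs in a one-channel system. Indeed, write the product above as $e^{i\theta(E)}$. The phase $\theta$ increases strictly, by $2\pi N$ in total. The rational function ${\cal K}=-\tan(\theta/2)$ thus vanishes at infinity and has $N$ real poles with positive residues,
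\begin{equation}
{\cal K}(E)=\frac12\sum_k\frac{W_k^2}{E-\epsilon_k}.
\end{equation}
The choice $H_B={\rm diag}(\epsilon_k)$, $W=(W_k)$ gives $S=(1-i{\cal K})/(1+i{\cal K})=e^{i\theta}$, as required.

Now assign a channel $c_j\in\{1,\dots,M\}$ to each state, and take the direct sum of the resulting one-channel systems. We call this a {\it separated system}. It is time-reversal invariant, and
\begin{equation}
\label{sep}
R=R(c)\equiv\prod_{j<k;\ c_j=c_k}\delta_{jk}^2 .
\end{equation}

\section{Phase rigidity in the $M$-channel case}
\label{many}

In general, every state decays into all channels, and the eigenvalues no longer fix $R$. Let $R_{\max}$ be the supremum of $R$ over all $M$-channel systems that have $\cE_1,\dots,\cE_N$ among their eigenvalues. We compare it with the average over the separated systems,
\begin{equation}
\label{potts}
Z_M=\frac1{M^N}\sum_{c_1,\dots,c_N=1}^M\ \prod_{j<k;\ c_j=c_k}\delta_{jk}^2 .
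\end{equation}
This is the partition function of an antiferromagnetic Potts model in which the channels are the spin values. Put $\kappa_1=1$ and $\kappa_m=[m/(m-1)]^{m-1}$. These numbers increase from $\kappa_2=2$ to the limit $e$.

\begin{description}
\item[{\it Largest phase rigidity for arbitrary eigenvalues:}]
For all $N$, $M$ and $\cE_1,\dots,\cE_N$,
\begin{equation}
\label{main}
Z_M\ \le\ \max_cR(c)\ \le\ R_{\max}\ \le\ Z_M\prod_{j=2}^N\kappa_{\min(j,M)} .
\end{equation}
In particular, $\bar r_{\max}=R_{\max}^{1/N}$ lies between $Z_M^{1/N}$ and $\kappa_MZ_M^{1/N}$.
\end{description}

\subsection{Derivation}

The first two inequalities follow from (\ref{sep}). For the last one we bound $\det G[u]$. Two published results are used.

(a) Let $\sigma_N(X)$ be the $N$th elementary symmetric function of the eigenvalues of $X$. Then $\sigma_N^{1/N}$ is concave on positive semidefinite matrices \cite{ml}.

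(b) Let $Q(t_1,\dots,t_N)$ be homogeneous of degree $N$, with nonnegative coefficients and with degree at most $M$ in each variable. Suppose that $Q\ne0$ whenever all ${\rm Re}\,t_j>0$. If $Z$ is the coefficient of $t_1\cdots t_N$, the main theorem of Gurvits \cite{gurvits} gives
\begin{equation}
\label{gur}
\inf_{t_j>0}\frac{Q(t)}{t_1\cdots t_N}\ \le\ Z\prod_{j=2}^N\kappa_{\min(j,M)} .
\end{equation}

Choose a basis $\varphi_1,\dots,\varphi_N$ of $\mathbb C^N$ with the Gram matrix $C$, and define
\begin{equation}
X(t)=\sum_jt_j\,\varphi_j\varphi_j^\dagger ,\qquad
Y(t)=\sum_jt_j\,\varphi_j\varphi_j^\dagger\otimes u_ju_j^\dagger .
\end{equation}
For $t_j>0$, the nonzero eigenvalues of $Y$ are those of the Gram matrix of the vectors $\sqrt{t_j}\,\varphi_j\otimes u_j$. Therefore
\begin{equation}
\sigma_N(Y)=t_1\cdots t_N\det G[u].
\end{equation}
A common unitary rotation $u_j\to Uu_j$ of the channels does not change $\sigma_N(Y)$. The average of $Y$ over all $U$ is $X\otimes1_M/M$. By (a),
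\begin{equation}
\label{twirl}
t_1\cdots t_N\det G[u]\ \le\ Q(t)\equiv\sigma_N\big(X(t)\otimes1_M/M\big).
\end{equation}
The right-hand side no longer contains the vectors $u_j$.

It remains to check the conditions of (b). The polynomial $Q$ is the coefficient of $s^N$ in
\begin{equation}
\det\Big(1+\frac sMX\Big)^M=\Big[\sum_I\Big(\frac sM\Big)^{|I|}\det C_I\prod_{j\in I}t_j\Big]^M ,
\end{equation}
where $I$ runs over the subsets of $\{1,\dots,N\}$. It is thus homogeneous of degree $N$, has nonnegative coefficients, and has degree at most $M$ in each $t_j$. The monomial $t_1\cdots t_N$ arises when the $M$ subsets form a partition. By (\ref{cauchy}), its coefficient is $Z_M$.

Finally, let all ${\rm Re}\,t_j>0$. Then $X+X^\dagger$ is positive definite, and all zeros of $P(s)=\det(s+X\otimes1_M/M)$ have ${\rm Re}\,s<0$. By the Gauss-Lucas theorem, the same holds for the derivative of $P$ of order $NM-N$. Its value at $s=0$ is $(NM-N)!\,Q(t)$, so that $Q(t)\ne0$. Now (\ref{basic}), (\ref{twirl}) and (\ref{gur}) prove (\ref{main}).

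For $M=1$ the two ends of (\ref{main}) coincide. For $N=M$ coalescing eigenvalues it is $R_{\max}=1$ and $Z_M\to M!/M^M$, while the product of the $\kappa_j$ is $M^M/M!$. The factor $e$ per state can therefore not be lowered uniformly in $M$.

We mention that sums of the form (\ref{potts}) are known as mixed determinants \cite{lr}, and that (b) has been applied to other determinant maximization problems \cite{ns}. A qualitative relative of (\ref{main}) is the fact that the exponents of a Riesz sequence of $M$-component exponentials split into $M$ interpolating sequences \cite{ai}.

\subsection{Comparison with the one-channel case}

Let $\bar b=(\det C)^{1/N}$ be the value of $\bar r$ for the one-channel system with the eigenvalues $\cE_1,\dots,\cE_N$, and let $\delta_0=\min_{j\ne k}\delta_{jk}$. Then
\begin{equation}
\label{root}
\bar b^{\,1/M}\ \le\ \bar r_{\max}\ \le\ \kappa_M\,(2/\delta_0)^{1-1/M}\;\bar b^{\,1/M}.
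\end{equation}
The left inequality is Jensen's inequality for (\ref{potts}), since a given pair shares a channel with probability $1/M$.

For the right one we use Onsager's smearing of charges \cite{onsager}. The function $-\ln\delta^2$ is the potential of a line charge below a grounded real axis. Spread the charge $j$, in equilibrium, over the circle of $\delta$-radius $\delta_0/2$ around $\cE_j$. These circles do not overlap. By the mean value property, the mutual energies remain $V_{jk}=-\ln\delta_{jk}^2$, while $V_{jj}=2\ln(2/\delta_0)$. An electrostatic energy is nonnegative, so $V$ is positive semidefinite. The Cauchy-Schwarz inequality for the $M$ groups of charges gives
\begin{equation}
\sum_{j,k;\ c_j=c_k}V_{jk}\ \ge\ \frac1M\sum_{j,k}V_{jk}.
\end{equation}
This means $R(c)\le(\det C)^{1/M}(2/\delta_0)^{N(1-1/M)}$ for every $c$. With (\ref{main}), Eq. (\ref{root}) follows.

\section{Phase rigidity of overlapping resonances}
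\label{sharp}

The factor $\kappa_M$ can be removed when we prescribe a region for the eigenvalues instead of their positions. Let
\begin{equation}
\beta(z)=\prod_{m=1}^\nu\frac{z-w_m}{z-w_m^*},\qquad{\rm Im}\,w_m<0 ,
\end{equation}
and suppose that $|\beta(\cE_j)|\le e^{-y}$ for $j=1,\dots,N$, with $y>0$. Divide $N$ into $\nu M$ integers $\ell_a$ that differ by at most one, and put $n=N/(\nu M)$.

\begin{description}
\item[{\it Eigenvalues in a given region:}]
In every $M$-channel system,
\begin{equation}
\label{disc1}
R\ \le\ \prod_{a;\ \ell_a>0}\left(\frac{\ell_a\sinh y}{\sinh\ell_ay}\right)^{\ell_a}
\le\left(\frac{n\sinh y}{\sinh ny}\right)^N .
\end{equation}
For $\nu=1$ the region is an arbitrary disc inside the lower half plane, and the first bound is attained for all $N$, $M$ and $y$.
\end{description}

\subsection{Derivation}

For $\nu=1$, direct calculation gives
\begin{equation}
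1-\beta(\cE_j)^*\beta(\cE_k)=\frac{(w_1-w_1^*)(\cE_j^*-\cE_k)}{(\cE_j^*-w_1)(\cE_k-w_1^*)} .
\end{equation}
Multiplied by $C_{jk}$, this is a matrix of rank one. For general $\nu$, a telescoping sum shows that the rank is at most $\nu$. With $\Lambda={\rm diag}\,\beta(\cE_j)$, the matrix $G-\Lambda^\dagger G\Lambda$ has therefore rank at most $\nu M$.

Let $\lambda_1\ge\dots\ge\lambda_N>0$ be the eigenvalues of $G=G[u]$, and put $q=e^{-2y}$. The matrix $\Lambda^\dagger G\Lambda$ has the same eigenvalues as $G^{1/2}\Lambda\Lambda^\dagger G^{1/2}\le qG$. Weyl's inequality gives
\begin{equation}
\label{decay}
\lambda_{j+\nu M}\le q\,\lambda_j .
\end{equation}
Inequalities of this kind are known for matrices of low displacement rank, see Beckermann and Townsend \cite{bt}. We combine (\ref{decay}) with ${\rm Tr}\,G=N$.

Arrange the eigenvalues in the chains $\lambda_a,\lambda_{a+\nu M},\dots$, which have the lengths $\ell_a$. Let $\mu_0,\dots,\mu_{\ell-1}$ be one chain. Both $q^m$ and $\mu_mq^{-m}$ are nonincreasing in $m$. Chebyshev's sum inequality and the inequality of the arithmetic and geometric means give
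\begin{equation}
\sum_m\mu_m\ \ge\ \Big(\sum_mq^m\Big)\frac1\ell\sum_m\mu_mq^{-m}
\ \ge\ \frac{\sinh\ell y}{\sinh y}\Big(\prod_m\mu_m\Big)^{1/\ell}.
\end{equation}
If $s_a$ denotes the sum of the chain $a$, it follows that
\begin{equation}
\det G\le\prod_a\Big(\frac{s_a}{\ell_a}\Big)^{\ell_a}\prod_a\Big(\frac{\ell_a\sinh y}{\sinh\ell_ay}\Big)^{\ell_a}.
\end{equation}
The first product is at most one, because $\sum_as_a=\sum_a\ell_a=N$. With (\ref{basic}), this proves the first inequality in (\ref{disc1}). The function $\ell\,\ln[\sinh(\ell y)/(\ell y)]$ is convex in $\ell\ge0$, since both factors are nonnegative, increasing and convex. Jensen's inequality gives the second one.

For $\nu=1$, take a separated system with $\ell_a$ states in the channel $a$. Place their images $\beta(\cE_j)$ at the corners of a regular polygon on the circle of radius $e^{-y}$. Different polygons are rotated so that no two corners coincide. In terms of the images $\zeta_j$ it is $\delta_{jk}=|\zeta_j-\zeta_k|/|1-\zeta_j\zeta_k^*|$. The equality in (\ref{lower}) yields, for every state in a polygon with $\ell$ corners,
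\begin{equation}
r_j=\ell\,e^{-(\ell-1)y}\,\frac{1-q}{1-q^\ell}=\frac{\ell\sinh y}{\sinh\ell y}.
\end{equation}
The bound is thus attained.

\subsection{Influence of exceptional points}

When the disc shrinks around a point of the lower half plane, $y\to\infty$. For $N\le M$ there is no restriction. For $N=M+1$, however, Eq. (\ref{disc1}) reads
\begin{equation}
R\le1/\cosh^2y .
\end{equation}
More than $M$ states can thus not approach one another without the loss of phase rigidity that is characteristic of an EP. For general $N$, the product $R$ vanishes at least like the radius of the disc to the power $\sum_a\ell_a(\ell_a-1)$, and this exponent is optimal.

\subsection{Resonances in an energy window}

Let us write $F(x)=x/\sinh x$. This function decreases from $1$ to $0$.

\begin{description}
\item[{\it Many resonances with a given minimal width:}]
Let $N$ states have $0\le E_j\le L$ and $\Gamma\le\Gamma_j\le L/p^4$, with an integer $p\ge5$. Put $\Delta=L/N$. In every $M$-channel system,
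\begin{equation}
\label{window}
\bar r\ \le\ e^{2/p^2}F\big((1-4/p)\,x\big),\qquad x=\frac{\pi\Gamma}{M\Delta}.
\end{equation}
For a window that is long compared with the widths, the bound tends to $x/\sinh x$. This limit is attained for every $x$ and $M$.
\end{description}

To prove it, we choose in (\ref{disc1})
\begin{equation}
w_m=md-ih,\qquad d=L/p^3,\qquad h=L/p^2,\qquad -p^2\le m\le p^3+p^2 .
\end{equation}
These $\nu=p^3+2p^2+1$ points extend by $L/p$ beyond each end of the window. With $\gamma=\Gamma_j/2\le h/2$, it is
\begin{equation}
-\ln|\beta(\cE_j)|^2=\sum_m\chi(E_j-md),\qquad
\chi(\epsilon)=\ln\frac{\epsilon^2+(h+\gamma)^2}{\epsilon^2+(h-\gamma)^2}.
\end{equation}
The function $\chi$ is positive and decreases with $|\epsilon|$. Its integral is $4\pi\gamma$. Further, $\chi(\epsilon)\le4h\gamma/\epsilon^2$ and $\chi(0)\le16\gamma/h$.

We compare the sum with the integral. On each grid cell, $\chi$ is at most its value at the end nearer to $E_j$, except on the cell containing $E_j$, where it is at most $\chi(0)$. The two tails $|\epsilon|>L/p$ contribute at most $8\gamma/p$ to the integral. Hence
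\begin{equation}
-\ln|\beta(\cE_j)|^2\ \ge\ \frac1d\Big(4\pi\gamma-\frac{8\gamma}p\Big)-\frac{16\gamma}h
\ \ge\ \frac{4\pi\gamma}d\Big(1-\frac2p\Big).
\end{equation}
We may therefore take $y=(\pi\Gamma/d)(1-2/p)\le\pi/p$. Then
\begin{equation}
ny=x\,\frac{1-2/p}{1+2/p+1/p^3}\ \ge\ (1-4/p)\,x .
\end{equation}
The last bound in (\ref{disc1}) is $\bar r\le F(ny)\sinh y/y$, and $\sinh y/y\le e^{y^2/6}\le e^{2/p^2}$. This proves (\ref{window}).

For the sharpness, take $\cE_j=j\Delta-i\Gamma/2$ with $N=M\ell$, and assign the states to the channels cyclically. Equation (\ref{sep}) and Euler's product for $\sinh x$ give
\begin{equation}
\ln\bar r=-\sum_{m=1}^{\ell-1}\Big(1-\frac m\ell\Big)\ln\Big(1+\frac{x^2}{\pi^2m^2}\Big)
\ \longrightarrow\ \ln F(x)\qquad(\ell\to\infty).
\end{equation}

It follows, in the same limit, that the arithmetic mean of the Petermann factors is at least $\sinh^2x/x^2$. This expression is known as the Petermann factor of particular resonators \cite{hamel,schomerus}. We see that it is the minimum over all systems (\ref{ham}).

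\subsection{Width bifurcation}

Since $\delta_{jk}\ge|\Gamma_j-\Gamma_k|/(\Gamma_j+\Gamma_k)$, Eq. (\ref{lower}) shows that the phase rigidities of a two-level system tend to one when its widths separate strongly. This is the direction observed in \cite{er}.

Equation (\ref{window}) supplies the converse. Suppose that all $r_j\ge r$, and define $x_r$ by $F(x_r)=r$. We apply (\ref{window}) to the states with widths between $\Gamma$ and $L/p^4$, and denote their number by $N(\Gamma)$. For $p\to\infty$,
\begin{equation}
\label{count}
\frac{N(\Gamma)}L\ \le\ \frac{M}{\pi\Gamma}\,\big[x_r+o(1)\big].
\end{equation}
For $r$ near one it is $x_r\simeq\sqrt{6(1-r)}$. Among the states that are narrow compared with the window, most must then have widths small compared with $M$ times their spacing, however large the total width ${\rm Tr}\,WW^\dagger$ is. A large total width has to be carried by a minority of the states.

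We underline that $M$ is the rank of $i(\cH-\cH^\dagger)$. This rank is two for the $2\times2$ matrices in Fig. 1 of \cite{er}, so that $M=N$ there. This is why $r_j\approx1$ is reached in that figure even with nearly equal widths. At rank one, it would be $r_1=r_2=\delta_{12}$.

\section{S-matrix: transmission in the two-channel case}
\label{two}

In order to have a well-defined energy average $\langle\cdots\rangle$, we consider a periodic spectrum. Let $S(E)$ be a meromorphic $2\times2$ matrix with period $L$, unitary on the real axis and bounded and analytic above it. It has $N$ simple poles per period, with $N$ arbitrary. The residues have rank one and define the $r_j$ by (\ref{res}). We assume $\langle S_{21}\rangle=0$ (no direct transmission) and $\det\langle S\rangle\ne0$ (no state of infinite width). Let $T=|S_{21}|^2$, let $\bar\Gamma$ be the mean width, and put $\eta=\min_j\Gamma_j/\bar\Gamma$.

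\begin{description}
\item[{\it Anticorrelation of phase rigidity and transmission:}]
Under these conditions,
\begin{equation}
\label{anti}
\bar r\le F\big(\eta\artanh\langle T\rangle\big).
\end{equation}
For equal widths this reads
\begin{equation}
\label{anti2}
\bar r\le\frac{\sqrt{1-\langle T\rangle^2}}{\langle T\rangle}\,\artanh\langle T\rangle ,
\end{equation}
and equality is attained for every $0<\langle T\rangle<1$.
\end{description}

\subsection{Derivation}

First we show that (\ref{basic}) holds without a finite matrix $\cH$. Following the Lax-Phillips representation \cite{lp}, consider in $L^2(\mathbb R,\mathbb C^2)$
\begin{equation}
f_j(E)=\sqrt{\frac{\Gamma_j}{2\pi}}\,\frac{u_j}{E-\cE_j},\qquad
g_j(E)=\sqrt{\frac{\Gamma_j}{2\pi}}\,\frac{S(E)\,v_j}{E-\cE_j^*}.
\end{equation}
By unitarity and contour integration, their Gram matrices are $C_{jk}u_j^\dagger u_k$ and $C_{kj}v_j^\dagger v_k$. Further,
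\begin{equation}
\langle g_j|f_k\rangle=\frac{\sqrt{\Gamma_j\Gamma_k}}{2\pi}\int dE\,
\frac{v_j^\dagger S^{-1}(E)\,u_k}{(E-\cE_j)(E-\cE_k)} ,
\end{equation}
where $S^{-1}(z)=S(z^*)^\dagger$ is bounded and analytic in the lower half plane. Expanding $S^{-1}S=SS^{-1}=1$ at $\cE_j$, we find
\begin{equation}
S^{-1}(\cE_j)\,u_j=0,\qquad v_j^\dagger S^{-1}(\cE_j)=0,\qquad
v_j^\dagger(S^{-1})'(\cE_j)\,u_j=ir_j/\Gamma_j .
\end{equation}
Closing the contour below gives $0$ for $j\ne k$ and $r_j$ for $j=k$. Hence (\ref{basic}) and (\ref{window}) remain valid. We apply (\ref{window}) to more and more periods and obtain
\begin{equation}
\label{per}
\bar r\le F(\eta\bar x),\qquad \bar x=\frac{\pi\bar\Gamma}{2\Delta},\qquad\Delta=\frac LN .
\end{equation}

Next, $S$ is analytic in the unit disc of the variable $\zeta=e^{2\pi iE/L}$, and its average is its value at $\zeta=0$. The determinant $D=\det S$ is a finite Blaschke product in $\zeta$. Its zeros are the points $\exp(2\pi i\cE_j^*/L)$, and none lies at the origin. Therefore
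\begin{equation}
|\langle D\rangle|=|\det\langle S\rangle|=e^{-2\bar x},
\end{equation}
which is the Moldauer-Simonius relation \cite{ms}. By multiplying the rows of $S$ by constant phases, we can make $\alpha_1=\langle S_{11}\rangle$ and $\alpha_2=\langle S_{22}\rangle$ positive. Then $\langle D\rangle=\alpha_1\alpha_2=e^{-2\bar x}$. Unitarity gives $S_{11}D^*=S_{22}^*$, so that
\begin{equation}
\langle S_{11}(1+D^*)\rangle=\alpha_1+\alpha_2,\qquad
\langle|1+D|^2\rangle=2(1+\alpha_1\alpha_2).
\end{equation}
The Cauchy-Schwarz inequality yields
\begin{equation}
1-\langle T\rangle=\langle|S_{11}|^2\rangle\ \ge\ \frac{(\alpha_1+\alpha_2)^2}{2(1+\alpha_1\alpha_2)}
\ \ge\ \frac{2\alpha_1\alpha_2}{1+\alpha_1\alpha_2}=1-\tanh\bar x .
\end{equation}
Thus $\bar x\ge\artanh\langle T\rangle$, and (\ref{per}) gives (\ref{anti}).

\subsection{Examples}

A symmetric Fabry-Perot resonator has $S_{11}=S_{22}=(S_++S_-)/2$ and $S_{12}=S_{21}=(S_+-S_-)/2$, with
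\begin{equation}
S_\pm=\frac{\varrho\pm\xi}{1\pm\varrho\,\xi},\qquad \xi=e^{i\pi E/\Delta},\qquad\varrho=e^{-x}.
\end{equation}
All its widths are $\Gamma=2\Delta x/\pi$, and the residues have the norm $(2\Delta/\pi)\sinh x$. Hence $r_j=F(x)$. From $S_{21}=(1-\varrho^2)\xi/(1-\varrho^2\xi^2)$ follows $\langle T\rangle=\tanh x$. This is equality in (\ref{anti2}).

The factor $\eta$ cannot be omitted. Multiply $S_\pm$ by $(\tau\pm\xi^m)/(1\pm\tau\xi^m)$ with $\tau<1$. This adds $2m$ narrow resonances per period and preserves $\langle S_{21}\rangle=0$. For $\tau\to1$, the new factors tend to one almost everywhere on the real axis and at the old poles. The mean transmission and the two old phase rigidities therefore tend to their former values, while the new phase rigidities tend to one. Thus $\bar r\to F(x)^{1/(m+1)}$. With bifurcated widths, $\bar r$ and $\langle T\rangle$ can both be arbitrarily close to one.

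\section{Discussion of the results and summary}
\label{disc}

The relation between resonance structure and phase rigidity, traced in \cite{er} for two and three states, takes the following form for arbitrary $N$ and $M$.

\begin{description}
\item[{\it One channel:}] The eigenvalues fix the phase rigidities, and these are the smallest possible ones.

\item[{\it Several channels:}] The phase rigidities depend also on how the states are coupled to the channels. According to (\ref{main}), the best coupling gains at most a factor $\kappa_M<e$ in $\bar r$ over a separated system, in which each state decays into a single channel.

\item[{\it Overlapping states:}] In a disc and in a long energy window, separated systems are optimal. For $x\gg1$, the largest $\bar r$ in a long window falls off like $2xe^{-x}$.

\item[{\it Transmission:}] For equal widths, the anticorrelation is the sharp inequality (\ref{anti2}). It does not hold for all systems.
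\end{description}

Some limitations should be stated. For given eigenvalues, $R_{\max}$ is determined in general only up to the factor in (\ref{main}). We have not optimized the finite-size corrections in (\ref{window}). The coupling $W$ is independent of energy, so that threshold effects are not covered, and absorption has to be counted among the channels. Finally, our statements concern the eigenfunctions. The phase rigidity of the scattering wavefunction, which is also studied in \cite{brs}, is a different quantity.

\section{Conclusions}
\label{concl}

The questions of the Introduction can now be answered. The unavoidable nonorthogonality is given, up to a bounded factor per state, by the sum (\ref{potts}), which contains only the energies, the widths and the number of channels. No mixing keeps a long sequence of states nearly orthogonal once their widths exceed $M$ times their spacing. The system can avoid this only by width bifurcation, which is also what allows a large transmission together with a large phase rigidity in the setting of Sect. \ref{two}.

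By (\ref{res}), the bounds involve nothing but poles and residues of the S-matrix. They can therefore be tested by measuring the S-matrix of a microwave cavity or a network of resonators, without access to the wavefunctions. They also give the smallest number of ports that a resonator needs for a prescribed density of modes, linewidth and mean Petermann factor.

\end{document}
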